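# A SHORT PROOF OF NATANZON'S BOUND FOR THE OVALS OF REAL FORMS

Claude

*Autonomous unpublished manuscript*

## Introduction

A smooth irreducible projective real curve $X$ is *orientable*, or *separating*, when $\mathbb C(X)\setminus\mathbb R(X)$ is disconnected. Write $|X|$ for the number of components (ovals) of $\mathbb R(X)$. Suppose that $X_1,\dots,X_n$ $(n\geqslant3)$ are orientable curves of genus $g>1$, all isomorphic over $\mathbb C$ and no two isomorphic over $\mathbb R$. Bujalance, Gromadzki and Singerman [2] showed that $(n-4)2^{n-3}\leqslant g-1$. The main theorem of Natanzon's paper [7] states that

$$\sum_{i=1}^n|X_i|\leqslant 2g-(n-9)2^{n-3}-2\leqslant 2g+30\tag{1}$$

and that both bounds are sharp.

Here we give a short self-contained proof of these results. It also shows that the first bound is attained precisely in the genera $g>1$ of the form

$$g=2^{n-2}(r-2)+1,\qquad r\in\mathbb Z,\quad r\geqslant n-1.\tag{2}$$

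This corrects the list of extremal genera in [7, Theorem 3.2]; see the remark in §3.

The cases $n=3,4$ of (1) go back to [6]. For $n\geqslant9$ curves with real points, orientable or not, Gromadzki [5] obtained the sharp bound $2g-(n-9)2^{d-3}-2$, where $d$ is the least integer with $n\leqslant2^{d-1}$. It agrees with (1) for $n=9$ and is weaker for $n>9$.

The argument of [7] shows, following Davis [4], that the complex conjugations of the $X_i$ generate a Coxeter group, and it uniformizes the actions of such groups. It then uses the classification of finite Coxeter groups to make the conjugations commute. The commuting case is settled by induction on the genus, with several kinds of surgery on the surface.

We keep the passage to commuting conjugations, but need none of this machinery. In §1 the Coxeter presentation and the classification are replaced by a comparison of three areas. This is the Harriot–Girard argument for a spherical triangle, carried out on the curve itself. In §2 the induction and the surgery are replaced by one inequality for cyclic sequences. In §3 we construct the extremal families.

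Several steps are borrowed, and all of them are proved below. The walks through chambers in Lemmas 1.1 and 1.2 are standard [1, 4]. The substitution that ends the proof of Theorem 1.1 is Natanzon's [7, Lemma 3.5]. So is the count in Lemma 2.1, which he applies when every boundary contour meets at least three mirrors [7, Lemma 3.4]. Building examples from right-angled polygons follows Singerman [8] and [7].

## 1. Chambers and commuting real forms

Let $P$ be a compact connected Riemann surface of genus $g$. By a *real form* we mean an antiholomorphic involution $\tau$ of $P$. Its fixed set $P^\tau$, the *mirror* of $\tau$, consists of $|\tau|$ disjoint ovals. The form is *orientable* if $P\setminus P^\tau$ is disconnected. This set doubly covers the connected interior of $P/\langle\tau\rangle$, so it then has two components, exchanged by $\tau$. We call them the *halves* of $\tau$. A *sign function* $\varepsilon_\tau$ equals $1$ on one half, $-1$ on the other, and $0$ on the mirror.

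Let $W$ be a finite group of holomorphic and antiholomorphic automorphisms of $P$. Fix a $W$-invariant Riemannian metric of total area $1$. In normal coordinates at a point, the stabilizer of that point acts as a subgroup of $O(2)$, and its real forms act as reflections in lines. Hence the mirrors of two distinct forms in $W$ meet in finitely many points. If the forms commute, the mirrors meet at right angles.

For a subgroup $G\subset W$, let $[G]$ be the set of orientable forms in $G$. Their mirrors are the *mirrors of $G$*, and the components of $P\setminus\bigcup_{\tau\in[G]}P^\tau$ are the *chambers of $G$*. A form $\tau\in[G]$ is a *wall* of a chamber $C$ if $\overline C$ contains a point of $P^\tau$ lying on no other mirror of $G$. The mirror $P^\tau$ cuts a small disc around such a point into two parts, one in $C$ and one in $\tau C$. Thus $P^\tau$ is the only mirror of $G$ that separates $C$ from $\tau C$.

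**Lemma 1.1.** *The group $G$ permutes its chambers transitively. If $C$ is a chamber of $G$, then every $\tau\in[G]$ is conjugate in $G$ to a wall of $C$.*

*Proof:* Join two chambers by a path that is transversal to the mirrors and avoids their finitely many intersection points. At each crossing the path passes from a chamber to its image under one of its walls. This gives transitivity. Every $\tau\in[G]$ is a wall of some chamber $wC$, and then $w^{-1}\tau w$ is a wall of $C$. $\square$

**Lemma 1.2.** *Let $\sigma\ne\tau$ be walls of a chamber $C$ of $W$, and let $m$ be the order of $\sigma\tau$. Choose $\varepsilon_\sigma$ and $\varepsilon_\tau$ positive on $C$. Then the set where $\varepsilon_\sigma=\varepsilon_\tau$ has area $1/m$.*

*Proof:* Put $w_j=\sigma\tau\sigma\cdots$ ($j$ factors). The dihedral group $D=\langle\sigma,\tau\rangle$ consists of the $2m$ elements $w_0,\dots,w_{2m-1}$. Let $B$ be the chamber of $D$ containing $C$. Both $\sigma$ and $\tau$ are walls of $B$. The form

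$$\rho_j=w_{j+1}w_j^{-1}=(\sigma\tau)^j\sigma$$

equals $w_j\sigma w_j^{-1}$ or $w_j\tau w_j^{-1}$, so it is a wall of $w_jB$. Hence its mirror is the only mirror of $D$ separating $w_jB$ from $w_{j+1}B$.

Now $\rho_j=\sigma$ exactly when $j\equiv0$, and $\rho_j=\tau$ exactly when $j\equiv-1 \pmod m$. So the signs on $w_jB$ are

$$\begin{array}{c|cccc} & j=0 & 0<j<m & j=m & m<j<2m\\ \hline (\varepsilon_\sigma,\varepsilon_\tau) & (+,+) & (-,+) & (-,-) & (+,-)\end{array}$$

In particular, only the identity of $D$ preserves $B$. By Lemma 1.1, $D$ therefore has exactly $2m$ chambers, each of area $1/(2m)$. The signs agree on two of them. $\square$

**Theorem 1.1.** *Let $\tau_1,\dots,\tau_n\in[W]$ be pairwise non-conjugate in $W$. Then there are distinct, pairwise commuting forms $\alpha_1,\dots,\alpha_n\in[W]$ with $|\alpha_i|\geqslant|\tau_i|$ for all $i$.*

*Proof:* Conjugation preserves the number of ovals. By Lemma 1.1 we may thus assume that all the $\tau_i$ are walls of one chamber $C$ of $W$. Choose their sign functions positive on $C$. For $i\ne j$ the order $m_{ij}$ of $\tau_i\tau_j$ is even, since otherwise $\tau_i$ and $\tau_j$ would be conjugate in $\langle\tau_i,\tau_j\rangle$.

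Take three distinct indices $i,j,k$. At every point off the mirrors, at least two of the three corresponding signs agree, and on $C$ all three agree. So Lemma 1.2 gives

$$\frac1{m_{ij}}+\frac1{m_{ik}}+\frac1{m_{jk}}\geqslant1+2\operatorname{area}(C)>1 .$$

If $\tau_i$ commuted with neither $\tau_j$ nor $\tau_k$, the left side would be at most $\frac14+\frac14+\frac12=1$. Hence $\{\tau_1,\dots,\tau_n\}$ splits into blocks, each a single form or a non-commuting pair, such that forms from different blocks commute.

For a block $\{\tau_i\}$ put $\alpha_i=\tau_i$. For a block $\{\tau_i,\tau_j\}$, labelled so that $|\tau_i|\geqslant|\tau_j|$, put

$$\alpha_i=\tau_i,\qquad\alpha_j=z\tau_i,\qquad\text{where }z=(\tau_i\tau_j)^{m_{ij}/2}.$$

Since $z$ is a central involution of $\langle\tau_i,\tau_j\rangle$, the elements $\alpha_i,\alpha_j$ are distinct and commute. Like every reflection of this dihedral group, $\alpha_j$ is conjugate to $\tau_i$ or to $\tau_j$. So it is an orientable form with $|\alpha_j|\geqslant|\tau_j|$.

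Forms obtained from different blocks commute. They are also distinct: for a pair as above, neither $\alpha_i$ nor $\alpha_j$ commutes with $\tau_j$, while every form obtained from another block does. $\square$

## 2. Counting the ovals

Let $\alpha_1,\dots,\alpha_n$ $(n\geqslant3)$ be distinct commuting orientable forms, with sign functions $\varepsilon_1,\dots,\varepsilon_n$. Let $A$ be the group they generate, and put

$$Q=\{p\in P\mid \varepsilon_i(p)\geqslant0\text{ for all }i\}.$$

For $j\neq i$, the form $\alpha_j$ preserves $P^{\alpha_i}$ and fixes a point outside it, so it preserves each half of $\alpha_i$. Thus $\prod_{i\in I}\alpha_i$ reverses the functions $\varepsilon_i$ with $i\in I$ and preserves the others. It follows that:

- $A\cong(\mathbb Z/2)^n$;
- every orbit of $A$ meets $Q$ in exactly one point;
- the stabilizer of a point is generated by those $\alpha_i$ that fix it.

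In particular, the compact set $Q$ is homeomorphic to $P/A$, and so is connected.

The mirrors $P^{\alpha_i}$ meet at right angles, so at most two pass through any point. Hence $Q$ is an orientable surface with boundary and right-angled corners. Let $h$ be its genus, $b$ the number of its boundary contours with corners, and $c$ the number of smooth ones. The corners cut the first $b$ contours into *sides*. Let $v$ be the number of sides, which is also the number of corners.

Each side and each smooth contour lies on exactly one mirror $P^{\alpha_i}$; we call $i$ its *colour*. Adjacent sides have different colours. All $n$ colours occur, because each mirror is non-empty and $A$-invariant. Call a side *mixed* if its two neighbours differ from each other in colour, and let $s$ be the number of mixed sides.

**Lemma 2.1.** *In this notation,*

$$2g-2=2^{n-3}(2v+8b+8c+16h-16),\tag{3}$$

$$\sum_{i=1}^n|\alpha_i|=2^{n-3}(2v+4c-s).\tag{4}$$

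*Proof:* The surface $P$ is the disjoint union of $2^n$ translates of the interior of $Q$, $2^{n-1}$ translates of each open side and of each smooth contour, and $2^{n-2}$ translates of each corner. Therefore

$$2-2g=2^n(2-2h-b-c)-2^{n-1}v+2^{n-2}v,$$

which is (3).

The mirror $P^{\alpha_i}$ is the union of the translates of the sides and smooth contours of colour $i$. A smooth contour gives $2^{n-1}$ ovals. Let $e$ be a side of colour $i$ whose neighbours have colours $j$ and $k$. Beyond the two ends of a translate $we$, the mirror $P^{\alpha_i}$ continues along $\alpha_jwe$ and $\alpha_kwe$. So the oval containing $we$ is the union of the images of $we$ under $\langle\alpha_j,\alpha_k\rangle$. It consists of four translates of $e$ if $j\neq k$, and of two if $j=k$. Thus a mixed side gives $2^{n-3}$ ovals, and any other side gives $2^{n-2}$. Summing, we get (4). $\square$

**Lemma 2.2.** *Put $q=2b+c$. Then $4q+s\geqslant n+7$. If equality holds, then $b=1$, $c=0$ and $v=2r$ for an integer $r\geqslant n-1$.*

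*Proof:* Go round a contour with corners, jumping over one side at each step. Its sides fall into one cyclic sequence if their number is odd, and into two of equal length if it is even. Each side is jumped over once, and the colour changes at that step exactly when the side is mixed. Regard each smooth contour as a sequence with one term.

We obtain at most $q$ cyclic sequences. Together they contain all $n$ colours and have $s$ changes of colour. A cyclic sequence with $t>0$ changes contains at most $t$ colours, and a sequence without changes contains one.

If $s=0$, then $q\geqslant n$, and $4q\geqslant n+9$ because $n\geqslant3$.

If $s>0$, then $b\geqslant1$, so $q\geqslant2$. At most $q-1$ sequences have no changes, so $n\leqslant s+q-1$. Hence

$$4q+s\geqslant n+1+3q\geqslant n+7 .$$

Equality forces $q=2$ and $s=n-1$, and so $b=1$, $c=0$. Since $s<n$, some sequence has no changes. Thus there are two sequences, of a common length $r$, and the other one has $n-1\leqslant r$ changes. $\square$

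**Theorem 2.1.** *Let $\tau_1,\dots,\tau_n\in[W]$ $(n\geqslant3)$ be pairwise non-conjugate in $W$. Then $(n-4)2^{n-3}\leqslant g-1$ and*

$$\sum_{i=1}^n|\tau_i|\leqslant2g-(n-9)2^{n-3}-2 .$$

*If the last inequality is an equality, then $g$ has the form (2).*

*Proof:* Take $\alpha_1,\dots,\alpha_n$ from Theorem 1.1. By Lemmas 2.1 and 2.2,

$$2g-2-\sum_{i=1}^n|\tau_i|\geqslant2g-2-\sum_{i=1}^n|\alpha_i|=2^{n-3}(16h+4q+s-16)\geqslant2^{n-3}(n-9).$$

In the case of equality we have $h=c=0$, $b=1$ and $v=2r$ with $r\geqslant n-1$, so (3) becomes (2).

Since all colours occur, $v+c\geqslant n$. Also $4b+3c\geqslant4$, because $b=0$ implies $c\geqslant n$. Hence (3) gives

$$g-1\geqslant2^{n-3}(v+4b+4c-8)\geqslant2^{n-3}(n-4).\qquad\square$$

## 3. Extremal families

We use a classical fact [3, §2.4]: any three positive numbers are the lengths of three alternate sides of a convex right-angled hyperbolic hexagon.

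**Lemma 3.1.** *Let $r\geqslant3$ and $x_1,\dots,x_r>0$. There is a convex right-angled hyperbolic polygon with consecutive sides $e_1,\dots,e_{2r}$ such that $e_{2j-1}$ has length $x_j$ for each $j$. Its perimeter is at least $\pi$.*

*Proof:* For $r=3$ take a hexagon. For $r>3$ take, by induction, a $(2r-2)$-gon with alternate sides $x_1,\dots,x_{r-2},1$. Attach to it a hexagon with alternate sides $1,x_{r-1},x_r$ along the sides of length $1$. At each end of the common side two sides merge into one, and the required polygon results.

Its area is $(r-2)\pi$ by the Gauss–Bonnet formula. In the upper half-plane the area equals $\oint dx/y$, which does not exceed the perimeter. $\square$

**Theorem 3.1.** *Let $n\geqslant3$, and let $g>1$ have the form (2). Then some Riemann surface $P$ of genus $g$ has commuting orientable forms $\alpha_1,\dots,\alpha_n$, no two of them conjugate by an automorphism of $P$, such that*

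$$\sum_{i=1}^n|\alpha_i|=2g-(n-9)2^{n-3}-2 .$$

*Proof:* Since $g>1$, we have $r\geqslant3$. Take a polygon $Q$ from Lemma 3.1. Give $e_{2j-1}$ the colour $\min(j,n-1)$ and give $e_{2j}$ the colour $n$. Let $L_i$ be the total length of the sides of colour $i$. Choose the $x_j$ so that $L_1,\dots,L_{n-1}$ are distinct and have sum less than $1$. Then $L_n>\pi-1$, so all the $L_i$ are distinct.

Let $A\cong(\mathbb Z/2)^n$ have basis $\alpha_1,\dots,\alpha_n$. Form $P$ from $A\times Q$ by identifying $(w,p)$ with $(w\alpha_i,p)$ whenever $p$ lies on a side of colour $i$. Four right angles meet at each vertex, and all colours occur. So $P$ is a closed connected hyperbolic surface. Orient $\{w\}\times Q$ according to the parity of the number of basis elements in $w$. These orientations agree along the sides and make $P$ a Riemann surface.

Each $\alpha_i$ acts on $P$ as an orientation-reversing isometry, and hence as a real form. Its mirror is the union of the copies of the sides of colour $i$. This mirror separates the polygons $\{w\}\times Q$ for which $w$ involves $\alpha_i$ from the remaining ones. So $\alpha_i$ is orientable.

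We are now in the situation of §2, with $h=c=0$, $b=1$ and $v=2r$. The mixed sides are $e_2,e_4,\dots,e_{2(n-2)}$ and $e_{2r}$, so $s=n-1$. By Lemma 2.1, the genus of $P$ is given by (2), and

$$\sum_{i=1}^n|\alpha_i|=2^{n-3}(4r-n+1)=2g-(n-9)2^{n-3}-2 .$$

Every holomorphic or antiholomorphic automorphism of $P$ is a hyperbolic isometry. The mirrors $P^{\alpha_i}$ have distinct lengths $2^{n-1}L_i$, so no two of the $\alpha_i$ are conjugate. $\square$

**Remark.** Theorem 3.2 of [7] asserts equality in the genera $2^{n-3}(n+2m-4)+1$ for all $m\geqslant0$ with $n+2m>4$. By Theorems 2.1 and 3.1, this holds exactly when $n$ is even and $2m\geqslant n-2$. The simplest exception, $n=3$ and $g=2$, can be seen directly. An orientable form in genus $2$ has $1$ or $3$ ovals, so three such forms cannot have $8$ in total. The sharpness of (1) for every $n$ is unaffected.

**Corollary 3.1.** *Let $X_1,\dots,X_n$ $(n\geqslant3)$ be orientable real curves of genus $g>1$, all isomorphic over $\mathbb C$ and no two isomorphic over $\mathbb R$. Then $(n-4)2^{n-3}\leqslant g-1$ and*

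$$\sum_{i=1}^n|X_i|\leqslant2g-(n-9)2^{n-3}-2\leqslant2g+30 .$$

*For each $n$, the first bound is attained precisely in the infinitely many genera $g>1$ of the form (2). For $n=7$ and $n=8$ the extremal families have $2g+30$ ovals.*

*Proof:* Identify all the $\mathbb C(X_i)$ with one Riemann surface $P$. The complex conjugations become orientable forms $\tau_i$ with $|\tau_i|=|X_i|$. Let $W$ be the group of all holomorphic and antiholomorphic automorphisms of $P$; it is finite because $g>1$.

Suppose that $w\tau_iw^{-1}=\tau_j$ for some $w\in W$. Then $w\tau_i$ also conjugates $\tau_i$ to $\tau_j$, and one of $w$, $w\tau_i$ is holomorphic. So $X_i\cong X_j$ over $\mathbb R$, and $i=j$. Theorem 2.1 therefore applies. Conversely, the pairs $(P,\alpha_i)$ of Theorem 3.1 are real curves that form an extremal family.

Finally, $(9-n)2^{n-3}$ equals $6,10,16,24,32,32$ for $n=3,\dots,8$, and is at most $0$ for $n\geqslant9$. $\square$
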